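\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\noindent
{\LARGE\bf Sharp bounds on the pressure shift of deep donor levels in indium selenide and its determination by means of transport measurements in two samples}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This work examines how the pressure coefficient of a deep donor can be obtained from the Hall effect without assuming the statistics of the centre. The value of $-105$ meV/GPa reported for n-type indium selenide rests on a model of uncompensated one-electron donors. For a homogeneous sample doped with one kind of centre that captures at most two electrons, we prove that the true coefficient lies between one half and the whole of the value given by that model, whatever the compensation and the correlation energy. Neither limit can be improved. The lower limit, written for the mean concentrations, is then proved for any mixture of such centres and any arrangement of stacking faults, with quantum subbands and self-consistent screening included. Finally, two differently doped samples are shown to determine the level shift uniquely, for arbitrary trap statistics, once either the ratio of their centre concentrations or the smallest number of captured electrons is known. In InSe the reported coefficient turns out to be the extreme of a range that extends to about $-52$ meV/GPa.
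\end{abstract}

\section{Introduction}

Compression changes the order of the conduction band minima of the layered III-VI semiconductors and drives resonant impurity levels into the gap. Errandonea {\it et al} \cite{err96} found that the electron concentration of n-type indium selenide (InSe) falls under pressure up to 4 GPa. They attributed the fall to a donor level tied to a subsidiary minimum, and obtained pressure coefficients of $-105$ meV/GPa from three-dimensional (3D) electrons and $-110$ meV/GPa from the two-dimensional (2D) electrons bound to stacking faults \cite{seg91}. Optical absorption later showed an indirect edge that shifts to the red \cite{man01}. Transport measurements at high temperature \cite{err03} confirmed the shallow-to-deep transformation of the tin donor and placed the deep level $75\pm20$ meV above the band edge at ambient pressure.

The coefficients of Ref.~\cite{err96} are not measured directly. They follow from assuming that each centre captures one electron, that there are exactly as many centres as electrons, and that each electron gas is separately neutral. Work on other compounds shows that such choices matter. Donors may capture two electrons, as DX centres do \cite{chadi}, and different multicharge models \cite{look81} can fit the same Hall data \cite{look87}. Szczytko {\it et al} \cite{szc} reproduced pressure data on CdMnTe both with uncompensated one-electron donors and with DX centres. Neal {\it et al} \cite{neal} met the same ambiguity in Ga$_2$O$_3$, with fitted energies differing by nearly a factor of two, and resolved it with a mobility model. Differential analysis of Hall curves \cite{hoff} and codoping under pressure \cite{baj} have also been used to identify the charge state. These works treat particular models of a homogeneous crystal. We know of no bound valid for all statistics and for inhomogeneous crystals, and of no uniqueness theorem for the level shift.

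Both are given in the present paper, which is theoretical and contains no new data. Section 2 describes the model. Section 3 gives the bounds, the uniqueness theorem and their proofs. Section 4 applies them to the 3D and 2D electrons of InSe.

\section{Model}

We consider an extrinsic crystal in equilibrium at a fixed temperature $T$, and write $\beta=1/k_BT$ and $\phi(E)=1/(1+e^{\beta E})$. Electrons interact through the mean electrostatic field and, within one centre, in an arbitrary way. As in Ref.~\cite{err96}, shallow levels are ionized, and pressure changes neither the effective masses nor the impurity concentrations. In InSe this excludes the irreversible regime above 4 GPa.

\subsection{Deep centres}

Let $v$ be the Fermi level measured from the absolute minimum of the conduction band. A centre can capture $j=0,1,\dots,M$ electrons, $j=0$ being the ionized donor. The pressure $P$ lowers the energy of each captured electron by $\Delta(P)$. We put $\gamma=d\Delta/dP$, so that the usual pressure coefficient is $-\gamma$. The partition function of the centre is \cite{look81}
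\begin{equation}
Z(x)=1+\sum_{j=1}^{M}c_je^{\beta jx},\qquad x=v+\Delta .
\end{equation}
The constants $c_j\ge0$, not all zero, contain the degeneracies, excited states and correlation energies. The mean occupation $f(x)=\langle j\rangle$ has derivative $f'=\beta(\langle j^2\rangle-f^2)>0$. Since $j\le j^2\le Mj$,
\begin{equation}\label{var}
\beta f(1-f)\le f'\le\beta Mf .
\end{equation}
A sample may contain a finite mixture of species with different $c_j$ and the same $\Delta$. We denote by $F$ the weighted mean of their functions $f$.

\subsection{Homogeneous samples}

For a 2D or 3D density of states $g$, the free electron concentration is $n(v)=\int g(E)\phi(E-v)\,dE$. From $-\phi'=\beta\phi(1-\phi)$ we have
\begin{equation}\label{chi}
0<\chi\equiv dn/dv\le\beta n ,
\end{equation}
with equality in the nondegenerate limit. If $N$ is the concentration of centres and $t$ that of trapped electrons, neutrality reads
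\begin{equation}\label{neu}
n+t=n_0,\qquad t=NF(v+\Delta).
\end{equation}
Here $n_0$ is the electron concentration before trapping starts, which we take as measured. When all donors are such centres, $n_0=N(1-K)$, where $K$ is the compensation ratio.

The model of Ref.~\cite{err96} is the case $M=1$, $N=n_0$, with a single species. It gives $t/n=c_1e^{\beta x}$, and so assigns to a measured curve $n(P)$ the {\it apparent} shift and coefficient
\begin{equation}\label{app}
\Delta_a=-v+k_BT\ln(t/n)+\mbox{const},\qquad \gamma_a=d\Delta_a/dP .
\end{equation}

\subsection{Samples with planar defects}

An inhomogeneous crystal is described in a periodic cell of any size. A bar denotes the average over the cell. Now $v({\bf r})$ is the Fermi level minus the electrostatic energy of an electron. Let $H$ be the effective mass Hamiltonian, including any fixed barriers or wells due to the faults. Then $n({\bf r})$ is the particle density of the operator $\rho=\phi(H-v)$, which contains all subbands and extended states. Poisson's equation is
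\begin{equation}\label{poi}
-e^{-2}\,\nabla\cdot(\epsilon\nabla v)+n+t=D({\bf r}),\qquad
t=\sum_sN_s({\bf r})f_s(v+\Delta).
\end{equation}
The net donor profile $D$ and the profiles $N_s\ge0$ of the species are arbitrary. The permittivity tensor $\epsilon$ has fixed principal axes and may depend on pressure. We consider bounded solutions $v$ of finite electrostatic energy.

\section{Results}

\subsection{Bounds from one homogeneous sample}

{\bf Result 1.} {\it Consider a pressure at which $dn/dP<0$. For any mixture with $M\le2$, $\gamma\ge\gamma_a/2$. For a single species with $N\ge n_0$ and any $M$, $\gamma\le\gamma_a$. When both hypotheses hold,
\begin{equation}\label{main}
\tfrac12\gamma_a\le\gamma\le\gamma_a .
\end{equation}
For nondegenerate electrons, every value in $(\gamma_a/2,\gamma_a]$ is taken at that pressure by a model satisfying both hypotheses and reproducing the whole curve $n(P)$ exactly.}

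\medskip
To prove it, put $\kappa=NF'(x)$ and $R=-dn/dP=dt/dP$. Differentiation of Eqs.~(\ref{neu}) and (\ref{app}), with $dv/dP=-R/\chi$, gives
\begin{equation}\label{two}
\gamma=R\left(\frac1\chi+\frac1\kappa\right),\qquad
\gamma_a=R\left(\frac1\chi+\frac{k_BT}{t}+\frac{k_BT}{n}\right).
\end{equation}
If $M\le2$, Eq.~(\ref{var}) gives $\kappa\le2\beta t$. Hence, by Eq.~(\ref{chi}),
\[
2\gamma-\gamma_a\ge R\,(1/\chi-k_BT/n)\ge0 .
\]
For one species with $N\ge n_0$, Eq.~(\ref{var}) gives $\kappa\ge\beta t(1-t/N)\ge\beta tn/n_0$. Thus $1/\kappa\le k_BT(1/t+1/n)$, which is $\gamma\le\gamma_a$.

As regards sharpness, any species with $N\ge n_0$ reproduces the data exactly if we set $\Delta=f^{-1}(t/N)-v$. For a pure two-electron centre, $Z=1+c_2e^{2\beta x}$, we have $t/(2N-t)=c_2e^{2\beta x}$. In the nondegenerate case this gives
\begin{equation}\label{dx}
2\Delta=\Delta_a-k_BT\ln(2N-t)+\mbox{const},
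\end{equation}
so that $\gamma\to\gamma_a/2$ as $N\to\infty$. Now take $Z=1+(1-\lambda)e^{\beta x}+\lambda e^{2\beta x}$. Raise $\lambda$ from 0 to 1 with $N=n_0$, and then raise $N$ to infinity. Along this path $\gamma$ varies continuously from $\gamma_a$ towards $\gamma_a/2$, which completes the proof.

A large $N$ is not needed to come near the lower limit. For uncompensated two-electron centres ($N=n_0$), Eq.~(\ref{dx}) gives, with $y=n/n_0$,
\begin{equation}\label{59}
\frac{\gamma}{\gamma_a}=\frac12+\frac{y(1-y)}{2\,[2+y(1-y)]}\le\frac59 .
\end{equation}
The restriction to one species cannot be dropped from the upper bound. With two widely separated levels, $\kappa$ is arbitrarily small when one is full and the other empty.

The correlation energy may also depend on pressure. If the $l$-th captured electron has its own coefficient $\gamma_l$, Eq.~(\ref{two}) holds for one species with
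\[
\gamma=\sum_l\gamma_l\,{\rm Cov}(j,1_{j\ge l})/{\rm Var}(j).
\]
The covariances are nonnegative, because both variables increase with $j$, and they add up to ${\rm Var}(j)$. Equation (\ref{main}) then bounds a weighted mean of the $\gamma_l$.

\subsection{Lower bound in the presence of subbands and screening}

{\bf Result 2.} {\it Let 1 and 2 label solutions of Eq.~(\ref{poi}) at two pressures, with $Q=\bar n_1-\bar n_2>0$. Then
\begin{equation}\label{gen}
\Delta_2-\Delta_1\ge k_BT\ln\frac{\bar n_1}{\bar n_2}+\frac{k_BT}{M}\ln\frac{\bar t_2}{\bar t_1}-\theta\,\frac{U_1}{Q}.
\end{equation}
Here $U_1=\overline{\nabla v_1\cdot\epsilon_1\nabla v_1}/2e^2$ is the mean electrostatic energy density in state 1, and $\theta$ is the largest value of $(\epsilon_2-\epsilon_1)^2/2\epsilon_1\epsilon_2$ along the principal axes.}

\medskip
The last term vanishes if $\epsilon$ does not change. For $M=2$ the other two terms are half the increase of $k_BT\ln(\bar t/\bar n^2)$, which is the nondegenerate apparent shift formed with the mean concentrations. The lower half of Eq.~(\ref{main}) therefore holds in this form in any geometry, and Eq.~(\ref{dx}) shows that it is still sharp.

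The proof is a quantitative version of the monotonicity argument used for uniqueness in Schr\"odinger-Poisson systems \cite{nier}. Put $J(p,q)=(p-q)\ln(p/q)$. The log-sum inequality \cite{cover}, $\sum p_i\ln(p_i/q_i)\ge(\sum p_i)\ln(\sum p_i/\sum q_i)$, added to the same inequality with $p$ and $q$ exchanged, gives
\begin{equation}\label{ls}
\sum_i w_iJ(p_i,q_i)\ge J\Big(\sum_iw_ip_i,\sum_iw_iq_i\Big)
\end{equation}
for weights $w_i\ge0$, and likewise for integrals.

Averaging Eq.~(\ref{poi}) shows that $\bar t_2-\bar t_1=Q$. Let $u=v_1-v_2$, so that $u=(x_1-x_2)+(\Delta_2-\Delta_1)$. Subtract the two Poisson equations, multiply by $u$ and average. The result is
\begin{equation}\label{id}
\begin{split}
Q(\Delta_2-\Delta_1)={}&\overline{(n_1-n_2)u}+\overline{(t_1-t_2)(x_1-x_2)}\\
&+e^{-2}\,\overline{\nabla u\cdot(\epsilon_1\nabla v_1-\epsilon_2\nabla v_2)} .
\end{split}
\end{equation}
We bound the three terms in turn.

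{\it Band electrons.} Let $|a\rangle$ and $|b\rangle$ be the eigenstates of $H-v_1$ and $H-v_2$, with energies $E_a$, $E'_b$ and occupations $p_a$, $q_b$. Then
\[
\langle a|u|b\rangle=(E'_b-E_a)\langle a|b\rangle,\qquad
\langle b|\rho_1-\rho_2|a\rangle=(p_a-q_b)\langle b|a\rangle .
\]
With $W_{ab}=|\langle a|b\rangle|^2$ it follows that
\[
\beta\,{\rm Tr}[(\rho_1-\rho_2)u]=\sum_{a,b}W_{ab}(p_a-q_b)
\left[\ln\frac{p_a}{q_b}+\ln\frac{1-q_b}{1-p_a}\right].
\]
The second logarithm has the sign of $p_a-q_b$, so dropping it can only lower the sum. The rows and columns of $W$ add up to one, and Eq.~(\ref{ls}) bounds what remains from below by $J({\rm Tr}\rho_1,{\rm Tr}\rho_2)$. Dividing by the cell volume,
\[
\overline{(n_1-n_2)u}\ge k_BT\,J(\bar n_1,\bar n_2)=k_BT\,Q\ln(\bar n_1/\bar n_2).
\]

{\it Centres.} By Eq.~(\ref{var}), $0<(\ln f_s)'\le\beta M$. Hence, at each point,
\[
[f_s(x_1)-f_s(x_2)](x_1-x_2)\ge(k_BT/M)\,J\big(f_s(x_1),f_s(x_2)\big).
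\]
Applying Eq.~(\ref{ls}) with weights $N_s({\bf r})$, the second term of Eq.~(\ref{id}) is at least $(k_BT/M)\,Q\ln(\bar t_2/\bar t_1)$.

{\it Field.} Along a principal axis, let $\xi$ and $\eta$ be the derivatives of $u$ and $v_1$. The corresponding part of the integrand is
\[
\epsilon_2\xi^2-(\epsilon_2-\epsilon_1)\xi\eta\ge-\frac{(\epsilon_2-\epsilon_1)^2}{4\epsilon_2}\eta^2\ge-\tfrac12\theta\epsilon_1\eta^2 .
\]
The third term is thus at least $-\theta U_1$. Adding the three bounds and dividing by $Q$ gives Eq.~(\ref{gen}).

\subsection{Lower bound from the Hall concentration and mobility}

When channels of different mobility conduct in parallel, the low-field Hall concentration $n_H$ differs from $\bar n$. A bound involving only $n_H$ and the Hall mobility $\mu_H$ can be obtained if the channels are filled locally.

Let all profiles depend only on the coordinate $z$ along the $c$-axis. Let the bulk band, present at every $z$, and the 2D sheets, with rigid subbands as in Ref.~\cite{err96}, be filled according to the local value $v(z)$. Equation (\ref{poi}) holds with this $n$. In the relaxation time approximation, the in-plane conductivities $en_H\mu_H$ and $en_H\mu_H^2$ (the latter per unit magnetic field) are sums over the channels of terms
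\begin{equation}\label{tr}
\int S(E)\,[-\phi'(E-v(z))]\,dE,\qquad S\ge0 .
\end{equation}

\medskip\noindent
{\bf Result 3.} {\it Suppose that between two pressures the level goes down, $\epsilon$ is constant and no transport function $S$ decreases. Then, for any $M$ and any profiles,
\begin{equation}\label{hall}
\Delta_2-\Delta_1\ge k_BT\ln\frac{(n_H\mu_H^2)_1}{(n_H\mu_H^2)_2},
\end{equation}
and the same holds for $n_H\mu_H$.}

\medskip
The proof uses the maximum principle. Put $\delta=\Delta_2-\Delta_1\ge0$ and $u=v_1-v_2$. Multiply the difference of the Poisson equations by $\max(u-\delta,0)$ and average. The gradient term is nonnegative. Where $u>\delta$ we have $v_1>v_2$ and $x_1>x_2$, so that $n_1>n_2$ and $t_1\ge t_2$. The sum can vanish only if $u\le\delta$ everywhere. The same argument with $\min(u,0)$ gives $u\ge0$.

Since $|d\ln(-\phi')/dE|\le\beta$, each term (\ref{tr}) at the second pressure is at least $e^{-\beta\delta}$ times its value at the first. Summing over the channels gives Eq.~(\ref{hall}).

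\subsection{Determination of the shift from two samples}

Let $A$ and $B$ be homogeneous samples with the same function $F$ and with $n_0^A>n_0^B$. Their compensations may differ. The measurements give $v$ and $t$ in each sample. Since $F$ is strictly increasing, Eq.~(\ref{neu}) implies, for any pressures $P$ and $P'$,
\begin{equation}\label{cmp}
\begin{split}
{\rm sign}\big[\Delta(P')-\Delta(P)-v_A(P)&+v_B(P')\big]\\
&={\rm sign}\left[\frac{t_B(P')}{N_B}-\frac{t_A(P)}{N_A}\right].
\end{split}
\end{equation}
In particular, when the centres are equally filled in the two samples,
\begin{equation}\label{match}
\Delta(P')-\Delta(P)=v_A(P)-v_B(P').
\end{equation}
Neither $F$ nor the compensation appears here. Only $N_A/N_B$ is needed to find the matching pressures.

Equation (\ref{match}) gives the shift between matched pressures. The next result shows that the whole function is fixed. Let $m$ be the smallest $j\ge1$ with $c_j>0$ in some species, so that
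\begin{equation}\label{ons}
F(x)=Ce^{m\beta x}[1+o(1)],\qquad x\to-\infty .
\end{equation}

\medskip\noindent
{\bf Result 4.} {\it Let two models, with arbitrary mixtures of centres and continuous shifts $\Delta$ and $\tilde\Delta$, give the same $n_0^A$ and $n_0^B$. Let them also give the same curves $n_A(P)$ and $n_B(P)$ on a pressure interval where $n_A$ is not constant. If they agree on either $N_A/N_B$ or $m$, they agree on both, and $\tilde\Delta-\Delta$ is constant on that interval.}

\medskip
In each model, Eq.~(\ref{neu}) defines $t_A$ and $t_B$ for all real values of $\Delta$. The functions $n(v)$ and $F(x)$ are real analytic with positive derivatives. By the implicit function theorem, $t_A$ and $t_B$ are analytic in $\Delta$ with positive derivatives, and they vanish as $\Delta\to-\infty$. Thus $t_B=G(t_A)$, with $G$ analytic on an interval starting at zero.

The functions $G$ of the two models coincide on the measured arc, and hence on their whole common interval. By Eq.~(\ref{ons}),
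\begin{equation}\label{lim}
\lim_{t_A\to0}\frac{G(t_A)}{t_A}=\frac{N_B}{N_A}\,e^{-m\beta d},\qquad d=v(n_0^A)-v(n_0^B)>0 .
\end{equation}
Therefore each of $N_A/N_B$ and $m$ determines the other.

We may now multiply $\tilde F$ by a constant so that both models have the same $N_A$ and $N_B$. The function $h=\tilde F^{-1}-F^{-1}$ is analytic on an interval starting at zero. It has a finite limit $h_0$ there, because $m$ is common to both models.

For a given $t_A$, the two models have the same $t_B$, $v_A$ and $v_B$. Consequently
\[
\tilde\Delta-\Delta=h(s)=h(\Gamma(s)),\qquad s=t_A/N_A,\quad\Gamma(s)=G(N_As)/N_B .
\]
By Eq.~(\ref{lim}), $\Gamma(s)/s\to e^{-m\beta d}<1$, so the iterates of $\Gamma$ from any small $s$ tend to zero. Hence $h(s)=h_0$ for small $s$, and by analyticity for all $s$. This proves the result. The last step is the classical uniqueness argument for Schr\"oder's equation \cite{koenigs}.

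Some such additional information is necessary. Suppose that any number of nondegenerate samples obey the model of Ref.~\cite{err96}. Then $t/n^2$ is the same function of $P$ in all of them. By Eq.~(\ref{dx}), two-electron centres with a common concentration $N$ and shift $\Delta_a/2$ give that function multiplied by $1-t/2N$. For large $N$ they imitate all the samples at once, to any desired accuracy.

\subsection{Effect of an uncertain compensation}

Result 4 uses analytic continuation and says nothing about experimental errors. In practice one should use Eq.~(\ref{cmp}), which requires neither derivatives nor extrapolation of the data.

Assume nondegenerate electrons, and suppose it is known only that both compensation ratios lie between 0 and $K$. Let $P$ be the pressure at which $A$ has lost a fraction $a<1-K$ of its electrons. Let $P_+$ and $P_-$ be those at which $B$ has lost the fractions $a_+=a/(1-K)$ and $a_-=a(1-K)$. Then
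\[
t_B(P_-)/N_B\le t_A(P)/N_A\le t_B(P_+)/N_B .
\]
With $L=\ln(n_0^A/n_0^B)$, Eq.~(\ref{cmp}) gives
\begin{equation}\label{br}
\begin{split}
\Delta(P_+)-\Delta(P)&\ge k_BT\left[L+\ln\frac{1-a}{1-a_+}\right],\\
\Delta(P_-)-\Delta(P)&\le k_BT\left[L+\ln\frac{1-a}{1-a_-}\right].
\end{split}
\end{equation}
For a linear shift and $P_\pm>P$, division by $P_\pm-P$ bounds $\gamma$ on both sides, for every mixture of centres.

To see the width of the bracket, suppose that the samples actually follow the model of Ref.~\cite{err96} with constant $\gamma$. Equation (\ref{app}) then gives
\[
\beta\gamma(P_\pm-P)=L+\ln\frac{a_\pm}{a}+2\ln\frac{1-a}{1-a_\pm}.
\]
Take $K=0.2$ and $a=0.3$. For a doping ratio of 10, Eq.~(\ref{br}) confines the coefficient to between 0.87 and 1.16 times its true value. For a ratio of 100 the limits are 0.93 and 1.08.

\section{Discussion}

\subsection{Conduction band structure}

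The quadratic fit of Ref.~\cite{err96} for 3D electrons corresponds to $\gamma_a=(105-8P)$ meV/GPa, with $P$ in GPa. We take this fit as representing the apparent shift and leave aside its statistical errors. Suppose that tin forms one kind of centre, capturing at most two electrons. Result 1 then gives
\begin{equation}
52.5-4P\le\gamma\le105-8P\qquad\mbox{(meV/GPa)}.
\end{equation}
Between 1.2 and 4 GPa, where trapping is strong, the mean coefficient lies between 42 and 84 meV/GPa. Extrapolated to ambient pressure, the range is 52 to 105 meV/GPa. By Eq.~(\ref{59}), an uncompensated DX centre fits the same concentrations exactly, with a coefficient of 52 to 59 meV/GPa on that scale.

The reported value is thus the largest compatible with the data in this class of models. Its closeness to the coefficients of the indirect edges of GaS and GaSe, noted in Ref.~\cite{err96}, holds only near that end of the range. The bounds concern the level, and apply to the subsidiary minimum only if the level follows it.

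In Ref.~\cite{err03} the shallow-to-deep transformation is placed at 1.1 GPa. If this is read as the pressure at which the level crosses the band edge, the mean coefficient is $68\pm18$ meV/GPa. That is lower than the apparent value for the same interval, 101 meV/GPa, but lies within our range. It is not an independent test, since it also rests on a model.

\subsection{2D electrons}

Result 1 holds for any density of states and any degeneracy. If the 2D gas is treated as separately neutral, as in Ref.~\cite{err96}, its apparent coefficient becomes a range of 55 to 110 meV/GPa, relative to the subband edge. The agreement between the 2D and 3D apparent values does not select a point in the range, because nearly the same factor can affect both.

Separate neutrality is an approximation, since the faults and the bulk share one Fermi level and exchange charge. Result 2 shows that this exchange cannot invalidate the lower bound for the total electron concentration. The growth of $\epsilon_\parallel$ from 7.8 to 10.9 up to 4 GPa \cite{err96} gives $\theta<0.06$. It lowers the bound by less than 6\% of the initial electrostatic energy per transferred electron.

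Result 3 can be applied without the fit and without separating the channels. Above 1.2 GPa, the Hall concentration of the Sn-doped samples is reported to fall about tenfold and the Hall mobility three- to fivefold. The mobilities calculated for the individual channels rise with pressure \cite{err96}. With these rounded figures, $n_H\mu_H^2$ falls by a factor of 90 to 250.

Under the hypotheses of Result 3, which neglects the change in $\epsilon$, the level must then descend by at least about 115 to 140 meV ($k_BT=25.7$ meV). Spread over the interval up to 4 GPa, this is at least 40 to 50 meV/GPa, for any number of electrons per centre. It is close to the lower limit of 42 meV/GPa found above.

\subsection{Onset of trapping and doping}

Trapping was observed to start earlier in more heavily doped samples \cite{err96}. Equation (\ref{match}) turns this observation into an exact law. For nondegenerate samples with equal compensation ratios and a linear shift, the curves $n/n_0$ are translates of one another by
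\begin{equation}
P'-P=\frac{k_BT}{\gamma}\ln\frac{n_0^A}{n_0^B},
\end{equation}
whatever the trap statistics. At room temperature the displacement per decade of doping is 0.56 GPa if $\gamma=105$ meV/GPa, and 1.13 GPa if $\gamma=52.5$ meV/GPa. The two ends of the range are therefore several kbar apart.

For unequal compensations, neutron transmutation doping is a natural way to fix $N_A/N_B$, because the tin it introduces is proportional to the dose \cite{mari}. The samples should have a small 2D contribution, since Eq.~(\ref{match}) refers to the bulk concentration. We have not carried out this determination, and so we give no new single value for InSe.

\section{Conclusions}

For a single kind of donor capturing at most two electrons, one Hall curve fixes the pressure coefficient of the deep level to within a factor of two, and no better. The analysis previously applied to InSe gives the upper end of this range. The lower bound extends to mixtures of centres and to crystals with arbitrary stacking faults, quantum subbands and Hartree screening. Two differently doped samples remove the ambiguity for any trap statistics when the ratio of their centre concentrations is known. If their compensation is only bounded, they still give an explicit bracket on the coefficient.

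\end{document}
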